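\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\title[A short proof of the Luc\`a--Rogers bounds]
{A short proof of the Luc\`a--Rogers bounds for average Fourier decay and divergence sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification. Primary 42B37; Secondary 28A75}
\keywords{Spherical averages, fractal measures, Schr\"odinger maximal function}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the lower bound of Luc\`a and Rogers for the decay of spherical averages of Fourier transforms of fractal measures, and of their bound for the dimension of Schr\"odinger divergence sets. Both follow, in a somewhat stronger form, from one weighted $L^2$ estimate. Its proof rests on the Loomis--Whitney inequality and Plancherel's theorem. No restriction, Kakeya or decoupling theorem is quoted, and neither wave packets nor pigeonholing are used.
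\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the Schr\"odinger equation $i\partial_tu+\Delta u=0$ on $\R^{n+1}$, with datum $u_0$ in the Bessel potential space $H^s(\R^n)$. Carleson \cite{Carl} asked how large $s$ must be to ensure that $u(x,t)\to u_0(x)$ almost everywhere as $t\to0$. Lee \cite{Lee}, for $n=2$, and Bourgain \cite{B1}, for $n\ge3$, showed that $s>\frac12-\frac1{4n}$ is enough. The threshold is now known to be $\frac{n}{2(n+1)}$; see \cite{B2,DGL,DZ}.

A finer question is how large the exceptional set can be. This is measured by
$$
\alpha_n(s):=\sup_{u_0\in H^s}\dim_H\Big\{x\in\R^n\,:\,\lim_{t\to0}u(x,t)\ne u_0(x)\Big\},
$$
and we will prove the following bound.

\begin{theorem}\label{schr}
Let $n\ge2$. Then
$$
\alpha_n(s)\le n+1-\Big(2+\frac{2}{2n-1}\Big)s,\qquad \frac12-\frac1{4n}<s\le\frac n2 .
$$
\end{theorem}

Luc\`a and Rogers \cite{LR} proved this for $s\le 1-\frac{3}{2(n+1)}$. For larger $s<\frac n4$ they obtained the bound $n+1-\frac1{n+1}-2s$, which is weaker there. Their main result concerns a closely related problem for the following class of measures.

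\begin{definition}
Let $0<\alpha\le d$. A positive Borel measure $\mu$ with support in the unit ball of $\R^d$ is called $\alpha$-dimensional if
$$
c_\alpha(\mu):=\sup_{x\in\R^d,\ r>0}r^{-\alpha}\mu(B(x,r))<\infty .
$$
\end{definition}

Mattila's problem is to find the supremum $\beta_d(\alpha)$ of the exponents $\beta$ such that\footnote{The constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on the dimension and on any parameters shown as subscripts. In particular, they do not depend on $\e$ unless this is indicated.}
\begin{equation}\label{decay}
\|\widehat\mu(R\,\cdot\,)\|_{L^2(\mathbb S^{d-1})}^2\lesssim_{\alpha,\beta} c_\alpha(\mu)\|\mu\|R^{-\beta}
\end{equation}
for all $R>1$ and all $\alpha$-dimensional $\mu$. The known lower bounds include
$$
\beta_d(\alpha)\ge\left\{
\begin{array}{lll}
\min\{\alpha,\frac{d-1}2\},&&\text{(Mattila \cite{M0})}\\[6pt]
\alpha-1,&&\text{(Sj\"olin \cite{S})}\\[6pt]
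\alpha-1+\frac{d+2-2\alpha}{4},&\alpha\in[\frac d2,\frac{d+2}2],&\text{(Wolff \cite{W}, Erdo\u{g}an \cite{E})}\\[6pt]
\alpha-1+\frac{(d-\alpha)^2}{(d-1)(2d-\alpha-1)},&d\ge3,&\text{(Luc\`a--Rogers \cite{LR})}\\[6pt]
\alpha-1+\frac{d-\alpha}{d},&\alpha\in(\frac d2,d),&\text{(Du--Zhang \cite{DZ})}.
\end{array}\right.
$$
Our main purpose is to give a simple proof of the fourth of these.

\begin{theorem}\label{main}
Let $d\ge2$ and $0<\alpha\le d$. Then
\begin{equation}\label{ours}
\beta_d(\alpha)\ge\alpha-1+\frac{d-\alpha}{2(d-1)}.
\end{equation}
Moreover, if $d\ge3$, then
\begin{equation}\label{theirs}
\beta_d(\alpha)\ge\alpha-1+\frac{(d-\alpha)^2}{(d-1)(2d-\alpha-1)}.
\end{equation}
\end{theorem}

The bound \eqref{ours} is stronger than \eqref{theirs} when $1<\alpha<d$, and for $d=2$ it is Wolff's theorem. When $\alpha<1$, \eqref{theirs} follows from Mattila's elementary bound. We have nothing to add to the counterexample in \cite{LR}, or to the deduction made there for the wave equation.

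Both theorems come from one estimate. From now on $d=n+1\ge 2$ and $I=[-\frac12,\frac12]^n$. We call $\phi\in C^2(I)$ \emph{elliptic} if $\nabla\phi(0)=0$ and the eigenvalues of its Hessian lie in $[\frac1d,2]$ at every point. We write
$$
\cN_R(\phi):=\big\{(\xi,\lambda)\in I\times\R\,:\,|\lambda-\phi(\xi)|\le1/R\big\},
$$
and by the \emph{spectrum} of a function we mean the support of its Fourier transform.

\begin{theorem}\label{weighted}
Let $0<\alpha\le d$ and $\gamma=\frac{d-\alpha}{2n}$. Let $\nu$ be a positive Borel measure on $\R^d$ with $\nu(B(x,r))\le r^\alpha$ for all $x\in\R^d$ and $r\ge1$. Then, for all $\e>0$,
$$
\int|F|^2\,d\nu\lesssim_\e R^{-\gamma+\e}\|F\|_2^2
$$
whenever $R\ge1$, $\phi$ is elliptic and $F\in L^2(\R^d)$ has spectrum in $\cN_R(\phi)$.
\end{theorem}

The exponents are not new, since those of Du and Zhang are better when $d\ge3$. The contribution is the proof. The argument of \cite{LR} starts from the multilinear restriction theorem of Bennett, Carbery and Tao \cite{BCT} and iterates the pointwise decomposition of Bourgain and Guth \cite{BG}. Much of the work lies in controlling the products of auxiliary functions that this creates. The argument of \cite{DZ} (see also \cite{H}) needs the decoupling theorem of Bourgain and Demeter \cite{BD} as well as multilinear estimates. A third route is the weighted inequality of Carbery, Iliopoulou and Wang \cite{CIW}, which rests on refined decoupling \cite{GIOW} and so again on \cite{BD} and \cite{BCT}. The recent elementary proof of decoupling by Oliveira and Ramos \cite{OR} is particular to $\R^3$. Our proof of Theorem~\ref{weighted} assumes none of these results.

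Three things make it short. First, the multilinear input is reduced to a lemma about nonnegative functions with spectra near the coordinate hyperplanes, which is proved in half a page. Second, transversality is measured relative to the size of the caps, so that this lemma applies with uniform constants. Third, the decomposition is performed only once. Each of its terms is paired with a local average of the weight, and this average rescales to a weight of the original kind.

Several ideas are borrowed. The hierarchy of scales, the dichotomy between transversal caps and caps near a subspace, and the use of multilinear estimates on slices are due to Bourgain and Guth \cite{BG}, and were brought to these problems in \cite{B1,LR}. Iterating the Loomis--Whitney inequality through the scales is the method of Guth \cite{G}, which Bejenaru \cite{Be} applied directly to extension operators. Energy densities were used for multilinear restriction by Tao \cite{T}, and the spectrum of $|F|^2$ is central to the high--low method \cite{GMW}. The induction on $R$ by rescaling a ball condition is as in \cite{DZ}; see also Shayya \cite{Sh}. Local $L^p$ averages of the weight appear in \cite{CIW}, and a weighted form of decoupling appears in the recent preprint \cite{Loss}.

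In Section~\ref{secmult} we prove the multilinear lemma and in Section~\ref{secdich} the dichotomy. Theorem~\ref{weighted} is proved in Section~\ref{secweighted}, and Theorems~\ref{main} and~\ref{schr} are deduced in Sections~\ref{secmain} and~\ref{secschr}. Three standard facts about convolutions are collected in Lemma~A of the appendix.

\section{A multilinear estimate}\label{secmult}

All cubes have sides parallel to the axes, and $\|h\|_{p,Q}$ denotes the $L^p$-norm with respect to normalised Lebesgue measure on the cube $Q$. For a kernel $\kappa$ on $\R^k$ we write $\kappa_r=r^{-k}\kappa(\cdot/r)$.

Let $1\le k\le d$ and $k'=\frac{k}{k-1}$, with $1'=\infty$. The Loomis--Whitney inequality \cite{LW}, which follows from repeated use of H\"older's inequality, states that if $g_1,\dots,g_k\ge0$ are functions on a cube $Q\subset\R^k$, and $g_j$ does not depend on the $j$th variable, then
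\begin{equation}\label{LW}
\Big\|\prod_{j=1}^kg_j^{1/k}\Big\|_{k',Q}\le\prod_{j=1}^k\|g_j\|_{1,Q}^{1/k}.
\end{equation}
When $k=1$ the function $g_1$ is constant and there is nothing to prove.

Fix an even function $\psi\simeq(1+|\cdot|)^{-2d-2}$ on $\R^k$ with spectrum in the unit ball. For example, we can convolve $(1+|\cdot|)^{-2d-2}$ with $|\chi|^2$, where $\chi\ne0$ is an even Schwartz function with spectrum in $B(0,\frac12)$.

\begin{lemma}\label{mult}
Let $K=L^m$, where $L\ge2$ and $m\ge1$ are integers. For $j=1,\dots,k$, let $h_j\ge0$ be the Fourier transform of a complex measure on $\R^k$ supported where
$$
|\eta|\le C_0\qquad\text{and}\qquad|\eta_j|\le C_0\Big(\frac{|\eta|}L+\frac1K\Big).
$$
Then, with a constant $C$ that depends only on $d$ and $C_0$,
$$
\big\|\min_jh_j\big\|_{k',[0,K]^k}\le C^m\max_j\int h_j\,\psi_K .
$$
\end{lemma}

\begin{proof}
In this proof the implicit constants may depend on $C_0$. Set
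$$
H_r:=\prod_{j=1}^k(h_j*\psi_r)^{1/k}.
$$
By Lemma~A we have $\min_jh_j\lesssim H_1$, and $H_K\lesssim\max_j\int h_j\psi_K$ on $[0,K]^k$. It will suffice to show that
\begin{equation}\label{onestep}
\|H_r\|_{k',Q}\lesssim\inf_QH_s
\end{equation}
whenever $s=Lr\le K$ and $Q$ is a cube of side $s$. Indeed, for $r=1,L,\dots,L^{m-1}$ we can tile $[0,K]^k$ with such cubes, and so pass from $H_1$ to $H_K$ in $m$ steps.

On the spectrum of $h_j*\psi_r$ we have $|\eta|\le1/r$, and therefore $|\eta_j|\le2C_0/s$. Let $a$ be the centre of $Q$. Parts (iii) and (i) of Lemma~A, applied in the $j$th variable alone, show that for $y\in Q$,
$$
h_j*\psi_r(y)\lesssim g_j(y):=\frac1s\int_\R\frac{h_j*\psi_r(y_1,\dots,y_{j-1},t,y_{j+1},\dots,y_k)}{(1+|t-a_j|/s)^{2d+2}}\,dt .
$$
The function $g_j$ does not depend on $y_j$. Averaging in the other variables, and then using part (ii) of Lemma~A, we find that
$$
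\|g_j\|_{1,Q}\lesssim h_j*\psi_r*\psi_s(a)\lesssim h_j*\psi_s(a).
$$
Thus \eqref{LW} gives $\|H_r\|_{k',Q}\lesssim H_s(a)$, and \eqref{onestep} follows from part (i).
\end{proof}

\section{The Bourgain--Guth dichotomy}\label{secdich}

Fix $0<\e<1$, an integer $N\ge3d^3/\e$, and an integer $L$ which is large in terms of $d$ and $\e$. We use the scales
$$
K_1=L,\qquad K_{k+1}=K_k^N\quad(1\le k<d),\qquad K_{d+1}=R,
$$
where $R$ is a power of $L$ with $R\ge K_d^N$. Let $\cP_k$ be the partition of $I$ into cubes of side $1/K_k$, so that $\cP_{k+1}$ refines $\cP_k$.

Let $\phi$ be elliptic and let $F\in L^2(\R^d)$ have spectrum in $\cN_R(\phi)$. For $\tau\in\cP_k$, define $F_\tau$ by restricting $\widehat F$ to $\tau\times\R$, and set
$$
\rho_\tau:=|F_\tau|^2*\zeta_{K_k},\qquad\text{where}\quad\zeta(x):=(1+|x|)^{-d-1},\quad x\in\R^d.
$$
The spectrum of $|F_\tau|^2$ lies within $O(1/K_k)$ of the origin, so Lemma~A gives
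\begin{equation}\label{rho}
|F_\tau|^2\lesssim\rho_\tau,\qquad|F_\tau|^2*\zeta_r\lesssim\rho_\tau\quad\text{for }r\le K_k,
\end{equation}
and
\begin{equation}\label{const}
\rho_\tau(x)\lesssim\big(1+|x-a|/K_k\big)^{d+1}\rho_\tau(a),\qquad x,a\in\R^d.
\end{equation}

The normal $v(\xi):=(-\nabla\phi(\xi),1)$ is $2$-Lipschitz and satisfies $1\le|v|\lesssim1$.

\begin{definition}
We call a $k$-tuple $(\tau_1,\dots,\tau_k)$ of cubes in $\cP_k$ \emph{transversal} if
$$
|v(\xi_1)\wedge\dots\wedge v(\xi_k)|\ge L/K_k\qquad\text{for all }\xi_1\in\tau_1,\dots,\xi_k\in\tau_k .
$$
For $1\le k\le d+1$, we set
$$
S_k:=\sum_{\tau\in\cP_k}\rho_\tau,\qquad M_k:=\sum_{(\tau_1,\dots,\tau_k)\text{ transversal}}\ \min_j\rho_{\tau_j}.
$$
\end{definition}

Every single cube of $\cP_1$ is transversal, while $d+1$ vectors in $\R^d$ are never independent. By \eqref{rho} and the Cauchy--Schwarz inequality, it follows that
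\begin{equation}\label{ends}
|F|^2\lesssim K_1^nM_1\qquad\text{and}\qquad M_{d+1}=0.
\end{equation}
The following proposition leads from one end of this sequence to the other.

\begin{proposition}\label{dich}
Let $1\le k\le d$ and let $Q\subset\R^d$ be a cube of side $K_{k+1}$. Then, for all $a\in Q$,
$$
\|M_k\|_{k',Q}\lesssim K_k^{2d^2}K_{k+1}^\e\,S_{k+1}(a)+K_{k+1}^{2d^2}\,M_{k+1}(a).
$$
\end{proposition}

\begin{proof}
Write $K=K_k$ and $K_+=K_{k+1}$, and let $\theta$ denote cubes of $\cP_{k+1}$. There are at most $K^{nd}$ transversal tuples $(\tau_1,\dots,\tau_k)$, so it is enough to prove, for each of them, that
\begin{equation}\label{goal}
\big\|\min_j\rho_{\tau_j}\big\|_{k',Q}\lesssim K^nK_+^\e\,S_{k+1}(a)+K_+^{2n}M_{k+1}(a).
\end{equation}

\smallskip
\noindent\emph{The dichotomy.}
Let $\theta_j$ maximise $\rho_\theta(a)$ among the cubes $\theta\subset\tau_j$. Call $\theta$ \emph{far} if $(\theta_1,\dots,\theta_k,\theta)$ is transversal, and \emph{near} otherwise. Set
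$$
G_j:=\sum_{\theta\subset\tau_j,\ \theta\text{ near}}F_\theta,\qquad h_j:=|G_j|^2*\zeta_K .
$$
By \eqref{rho} and \eqref{const}, we have $|F_\theta|^2*\zeta_K\lesssim\rho_\theta(a)$ on $Q$. As there are $K_+^n$ cubes $\theta$, the Cauchy--Schwarz inequality gives two bounds on $Q$,
$$
\rho_{\tau_j}\lesssim K_+^{2n}\rho_{\theta_j}(a)\qquad\text{and}\qquad\rho_{\tau_j}\lesssim h_j+K_+^{2n}\max_{\theta\text{ far}}\rho_\theta(a),
$$
where an empty maximum is zero. If $\theta$ is far, then the least of the numbers $\rho_{\theta_1}(a),\dots,\rho_{\theta_k}(a),\rho_\theta(a)$ is at most $M_{k+1}(a)$. Taking the best of our $2k$ bounds, we obtain
$$
\min_j\rho_{\tau_j}\lesssim\min_jh_j+K_+^{2n}M_{k+1}(a)\qquad\text{on }Q.
$$
Thus \eqref{goal} will follow from
\begin{equation}\label{near}
\big\|\min_jh_j\big\|_{k',Q}\lesssim K^nK_+^\e\,S_{k+1}(a).
\end{equation}

\smallskip
\noindent\emph{The geometry of the near cubes.}
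Let $v_j$ be the value of $v$ at the centre of $\theta_j$. Let $V$ be the span of $v_1,\dots,v_k$, let $P$ be the orthogonal projection onto $V$, and write $\delta=K/K_+$. If $\xi$ lies in a near cube, then $|v_1\wedge\dots\wedge v_k\wedge v(\xi)|\lesssim L/K_+$, because $v$ is bounded and Lipschitz. Dividing by
\begin{equation}\label{wedge}
|v_1\wedge\dots\wedge v_k|\ge L/K,
\end{equation}
we see that $\dist(v(\xi),V)\lesssim\delta$.

Take two points $(\xi,\lambda),(\xi',\lambda')\in\cN_R(\phi)$, with $\xi$ and $\xi'$ in near cubes contained in the same $\tau_j$. Write
$$
z=(\xi-\xi',\lambda-\lambda')\in\R^d,\qquad\eta=(z\cdot v_1,\dots,z\cdot v_k)\in\R^k .
$$
We claim that
\begin{equation}\label{geom}
|\xi-\xi'|\lesssim\frac KL|\eta|+\delta\qquad\text{and}\qquad|\eta_j|\lesssim\frac{|\eta|}L+\frac1{K_+}.
\end{equation}

For the first inequality we may assume that $|\xi-\xi'|\ge\delta\ge1/R$, so that $|z|\simeq|\xi-\xi'|$. The vector $b=v(\xi')-v(\xi)$ satisfies $|b|\lesssim|z|$ and $|b-Pb|\lesssim\delta$. By ellipticity,
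$$
|z|^2\lesssim(\xi-\xi')\cdot\big(\nabla\phi(\xi)-\nabla\phi(\xi')\big)=z\cdot b=Pz\cdot b+z\cdot(b-Pb)\lesssim\big(|Pz|+\delta\big)|z|.
$$
By \eqref{wedge}, the basis of $V$ dual to $v_1,\dots,v_k$ consists of vectors of length $O(K/L)$. Hence $|Pz|\lesssim\frac KL|\eta|$, and the first inequality follows. For the second, note that $\nabla\phi$ varies by $O(1/K)$ on $\tau_j$. The mean value theorem then gives
$$
|\eta_j|=|z\cdot v_j|\lesssim\frac{|\xi-\xi'|}K+\frac1R,
$$
and we insert the first inequality.

\smallskip
\noindent\emph{The estimate on slices parallel to $V$.}
For $y\in\R^k$, write $Uy=y_1v_1+\dots+y_kv_k$, and fix $x\in\R^d$. As $\widehat{G_j}$ is integrable, the function $y\mapsto h_j(x+Uy)$ is an absolutely convergent superposition of exponentials $e^{iy\cdot\eta}$, with $\eta$ as above. These $\eta$ are bounded and satisfy \eqref{geom}, so Lemma~\ref{mult} applies at scale $K_+$, with $C_0$ depending only on $d$. Taking $L$ so large that $C\le L^\e$, we obtain
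\begin{equation}\label{slice}
\big\|\min_jh_j(x+U\,\cdot\,)\big\|_{k',[0,K_+]^k}\le K_+^\e\max_j\int h_j(x+Uy)\,\psi_{K_+}(y)\,dy .
\end{equation}

We bound the right-hand side by orthogonality. For near cubes $\theta,\theta'\subset\tau_j$, the integral $\int(F_\theta\overline{F_{\theta'}})(x+Uy)\psi_{K_+}(y)\,dy$ vanishes unless $|\eta|\le1/K_+$ for some pair of points lying over $\theta$ and $\theta'$. By \eqref{geom} this forces $\dist(\theta,\theta')\lesssim K/K_+$, which leaves $O(K^n)$ cubes $\theta'$ for each $\theta$. Therefore, for all $x\in\R^d$,
$$
\int|G_j(x+Uy)|^2\psi_{K_+}(y)\,dy\lesssim K^n\sum_\theta\int|F_\theta(x+Uy)|^2\psi_{K_+}(y)\,dy .
$$
Convolving in $x$ with $\zeta_K$ and using \eqref{rho}, we find that
\begin{equation}\label{orth}
\int h_j(x+Uy)\,\psi_{K_+}(y)\,dy\lesssim K^n\int S_{k+1}(x+Uy)\,\psi_{K_+}(y)\,dy\lesssim K^nS_{k+1}(a).
\end{equation}
The last inequality holds whenever $|x-a|\lesssim K_+$, by \eqref{const} and the decay of $\psi$.

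Finally, the translates $Q-Uy$ with $y\in[0,K_+]^k$ all lie in one cube $Q^*$, centred at $a$, of side $O(K_+)$. Averaging over $y$ and applying Fubini's theorem, we get
$$
\big\|\min_jh_j\big\|_{k',Q}\lesssim\sup_{x\in Q^*}\big\|\min_jh_j(x+U\,\cdot\,)\big\|_{k',[0,K_+]^k},
$$
which is also clear when $k'=\infty$. With \eqref{slice} and \eqref{orth}, this proves \eqref{near}.
\end{proof}

\section{Proof of Theorem~\ref{weighted}}\label{secweighted}

Call a measurable function $w$ on $\R^d$ \emph{admissible} if
$$
0\le w\le1\qquad\text{and}\qquad\int_{B(x,r)}w^n\le r^\alpha\quad\text{for all }x\in\R^d,\ r\ge1.
$$
Let $A(R)$ be the least constant such that
$$
\int|F|^2w\le A(R)\|F\|_2^2
$$
for all admissible $w$, all elliptic $\phi$ and all $F\in L^2$ with spectrum in $\cN_R(\phi)$. Then $A$ is nonincreasing and $A\le1$.

By Lemma~A we have $|F|^2\lesssim|F|^2*\zeta$, so that $\int|F|^2d\nu\lesssim\int|F|^2(\nu*\zeta)$. The hypothesis on $\nu$ gives $\nu*\zeta\lesssim1$ and $\int_{B(x,r)}\nu*\zeta\lesssim r^\alpha$ for $r\ge1$, so a small constant multiple of $\nu*\zeta$ is admissible. It will therefore suffice to prove that
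\begin{equation}\label{claim}
A(R)\le D\,R^{2\e-\gamma},\qquad R=1,L,L^2,\dots,
\end{equation}
where $D$ depends only on $d$ and $\e$.

Suppose that $R\ge K_d^N$ and that $w$ is admissible. Set $w_1=w$ and, for $1\le k\le d$, define
$$
w_{k+1}:=\|w\|_{k,Q}\quad\text{on each cube $Q$ of the grid }K_{k+1}\mathbb Z^d .
$$
The grids are nested, so H\"older's inequality gives $\|w_k\|_{k,Q}\le\|w\|_{k,Q}$ for these cubes, and hence
$$
\int_QM_kw_k\le|Q|\,\|M_k\|_{k',Q}\|w\|_{k,Q}.
$$
We apply Proposition~\ref{dich}, average over $a\in Q$ and sum over $Q$, to obtain
$$
\int M_kw_k\lesssim K_k^{2d^2}K_{k+1}^\e\int S_{k+1}w_{k+1}+K_{k+1}^{2d^2}\int M_{k+1}w_{k+1}.
$$
We combine these $d$ inequalities with \eqref{ends}. The coefficient of $\int S_{k+1}w_{k+1}$ is at most a constant multiple of
$$
(K_1\cdots K_k)^{2d^2}K_k^{2d^2}K_{k+1}^\e\le K_k^{3d^3}K_{k+1}^\e\le K_{k+1}^{2\e},
$$
and so
\begin{equation}\label{chain}
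\int|F|^2w\lesssim\sum_{k=2}^{d+1}K_k^{2\e}\int S_kw_k .
\end{equation}

The last term can be bounded at once. Since $w^d\le w^n$ and $d\le2n$, we have $w_{d+1}\lesssim R^{(\alpha-d)/d}\le R^{-\gamma}$, while $\int S_{d+1}\lesssim\|F\|_2^2$ by Plancherel's theorem. The other terms are bounded in Lemma~\ref{rescale} below. Granting that lemma, \eqref{chain} becomes
\begin{equation}\label{rec}
A(R)\le C_1R^{2\e-\gamma}+C_1\sum_{k=2}^dK_k^{2\e-2\gamma}A(R/K_k^2),
\end{equation}
where $C_1$ depends only on $d$.

We take $L$ large enough that also $C_1nL^{-2\e}\le\frac12$, and prove \eqref{claim} by induction with $D=\max\{2C_1,K_d^N\}$. If $R<K_d^N$, it holds because $A\le1$ and $\gamma\le1$. Otherwise each $R/K_k^2$ is a smaller power of $L$, and \eqref{rec} gives
$$
A(R)\le\Big(C_1+C_1D\sum_{k=2}^dK_k^{-2\e}\Big)R^{2\e-\gamma}\le D\,R^{2\e-\gamma}.
$$
Only the following lemma remains to be proved.

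\begin{lemma}\label{rescale}
Let $2\le k\le d$ and $K=K_k$. Then
$$
\int S_kw_k\lesssim K^{-2\gamma}A(R/K^2)\|F\|_2^2 .
$$
\end{lemma}

\begin{proof}
By the definition of $\rho_\tau$, Fubini's theorem and Plancherel's theorem, it is enough to show that
\begin{equation}\label{cap}
\int|F_\tau|^2W\lesssim K^{-2\gamma}A(R/K^2)\|F_\tau\|_2^2
\end{equation}
for each $\tau\in\cP_k$ and each translate $W$ of $w_k$. As $k-1\le n$, on each cube of the grid $K\mathbb Z^d$ the function $w_k^n$ is at most the average of $w^n$. Consequently
\begin{equation}\label{W}
W^n\lesssim K^{\alpha-d}\qquad\text{and}\qquad\int_{B(x,r)}W^n\lesssim r^\alpha\quad\text{for }r\ge K.
\end{equation}

Let $\xi_0$ be the centre of $\tau$, and define
\begin{align*}
\widetilde\phi(\xi)&:=K^2\big(\phi(\xi_0+\xi/K)-\phi(\xi_0)-\nabla\phi(\xi_0)\cdot\xi/K\big),\\
Tx&:=K(x_1,\dots,x_n,0)+K^2x_d\,v(\xi_0).
\end{align*}
Then $\widetilde\phi$ is elliptic and, up to a modulation, $F_\tau\circ T$ has spectrum in $\cN_{R/K^2}(\widetilde\phi)$. The map $T$ has determinant $K^{d+1}$, and it sends a ball of radius $r$ into a union of $O(K)$ balls of radius $Kr$. Thus, for $r\ge1$,
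$$
\int_{B(x,r)}(W\circ T)^n\lesssim K^{-d-1}K(Kr)^\alpha=K^{\alpha-d}r^\alpha .
$$
Since $\alpha-d=-2\gamma n$, this and the first part of \eqref{W} show that a small constant multiple of $K^{2\gamma}W\circ T$ is admissible. Now \eqref{cap} follows from the definition of $A(R/K^2)$ by changing variables on both sides.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

The function $\phi(\xi)=-\sqrt{d^2-|\xi|^2}$ is elliptic, and its graph is a piece of the sphere of radius $d$. Given $R\ge1$ and an $\alpha$-dimensional measure $\mu$, set
$$
g(\xi):=\widehat\mu\big(R\xi,R\phi(\xi)\big),\qquad Eg(x,t):=\int_Ig(\xi)\,e^{ix\cdot\xi+it\phi(\xi)}d\xi,
$$
where $(x,t)\in\R^n\times\R$. The function
$$
F(x,t):=\frac{\sin(t/R)}{t/R}\,Eg(x,t)
$$
has spectrum in $\cN_R(\phi)$. It satisfies $\|F\|_2^2\simeq R\|g\|_{L^2(I)}^2$, and $|Eg|\le2|F|$ when $|t|\le R$. Let $\nu$ be the image of $c_\alpha(\mu)^{-1}R^\alpha\mu$ under dilation by $R$. By Fubini's theorem, the Cauchy--Schwarz inequality and Theorem~\ref{weighted},
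\begin{align*}
\|g\|_{L^2(I)}^4\simeq\Big|\int Eg(R\,\cdot\,)\,d\mu\Big|^2&\lesssim c_\alpha(\mu)\|\mu\|R^{-\alpha}\int|F|^2d\nu\\
&\lesssim_\e c_\alpha(\mu)\|\mu\|R^{1-\alpha-\gamma+\e}\|g\|_{L^2(I)}^2 .
\end{align*}
Finitely many rotations of the graph cover the sphere, so \eqref{decay} holds with $\beta=\alpha-1+\gamma-\e$ for all radii greater than $d$. For smaller radii it is trivial, because $\|\mu\|\lesssim c_\alpha(\mu)$. This proves \eqref{ours}.

If $\alpha\ge1$, then $\frac{d-\alpha}{2d-\alpha-1}\le\frac12$, so \eqref{theirs} follows from \eqref{ours}. If $\alpha<1$ and $d\ge3$, then
$$
\frac{(d-\alpha)^2}{(d-1)(2d-\alpha-1)}\le\frac{d^2}{(d-1)(2d-1)}<1,
$$
so it is enough to know that $\beta_d(\alpha)\ge\alpha$. We recall the argument of \cite{M0}. For $d\ge3$, the surface measure $\sigma$ on $\mathbb S^{d-1}$ satisfies the classical bound $|\widehat\sigma(x)|\lesssim(1+|x|)^{-1}$. Hence
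\begin{align*}
\|\widehat\mu(R\,\cdot\,)\|_{L^2(\mathbb S^{d-1})}^2\lesssim\iint\frac{d\mu(x)\,d\mu(y)}{1+R|x-y|}&\lesssim c_\alpha(\mu)\|\mu\|\sum_{j\ge0}2^{-j}(2^j/R)^\alpha\\
&\lesssim_\alpha c_\alpha(\mu)\|\mu\|R^{-\alpha},
\end{align*}
as required.\hfill$\Box$

\section{Proof of Theorem~\ref{schr}}\label{secschr}

We first prove a maximal estimate. For $\alpha=n$ this is the theorem of Lee and Bourgain.

\begin{theorem}\label{maximal}
Let $0<\alpha\le n$ and $s>s_0:=(n+1-\alpha)(\frac12-\frac1{4n})$. Then
$$
\Big\|\sup_{t\in\R}|e^{it\Delta}f|\Big\|_{L^2(d\mu)}\lesssim_{\alpha,s}\sqrt{c_\alpha(\mu)}\,\|f\|_{H^s}
$$
for all $\alpha$-dimensional measures $\mu$ on $\R^n$ and all $f\in H^s$ with $\widehat f\in L^1$.
\end{theorem}

\begin{proof}
The frequencies $|\xi|\le1$ contribute $O(\|f\|_2)$ at every point. By a dyadic decomposition, it is then enough to obtain the bound $C_\e\sqrt{c_\alpha(\mu)}R^{s_0+\e}\|f\|_2$ when $f$ has spectrum in $\{R/8\le|\xi|\le R/4\}$, with $R\ge4$. Splitting into $2n$ pieces, we may also suppose by symmetry that $\xi_1\gtrsim R$ on the spectrum. Set
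$$
Z(x,t):=e^{-it\Delta}[f(\cdot/R)](x),\qquad F(x,t):=\frac{\sin(x_1/R)}{x_1/R}\,Z(x,t).
$$
For fixed $x_1$, the change of variables $\xi_1\mapsto|\xi|^2$ and Plancherel's theorem give the usual local smoothing bound
$$
\int|Z(x,t)|^2\,dx_2\dots dx_n\,dt\lesssim\|f(\cdot/R)\|_2^2=R^n\|f\|_2^2,
$$
so that $\|F\|_2^2\lesssim R^{n+1}\|f\|_2^2$. The spectrum of $F$ consists of points $(\xi+\omega e_1,|\xi|^2)$ with $|\xi|\le\frac14$ and $|\omega|\le1/R$, and these belong to $\cN_R(|\cdot|^2)$.

Given a Borel function $t(x)$, let $\nu$ be the image of $c_\alpha(\mu)^{-1}R^\alpha\mu$ under the map $x\mapsto(Rx,-R^2t(x))$. It gives mass at most $r^\alpha$ to each ball of radius $r$. As $e^{it\Delta}f(x)=Z(Rx,-R^2t)$, Theorem~\ref{weighted} yields
$$
\int|e^{it(x)\Delta}f(x)|^2d\mu(x)\lesssim c_\alpha(\mu)R^{-\alpha}\int|F|^2d\nu\lesssim_\e c_\alpha(\mu)R^{n+1-\alpha-\gamma+\e}\|f\|_2^2 .
$$
Since $t(x)$ is arbitrary and $n+1-\alpha-\gamma=2s_0$, this is the required bound.
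\end{proof}

The passage to divergence sets is standard (see \cite{BBCR} or \cite[Chapter 17]{M}), and we include it for completeness. As in \cite{LR}, the datum is $u_0=\mathcal G_s*f$, where $\mathcal G_s$ is the Bessel kernel and $f\in L^2$, and the solution is defined pointwise by
$$
u(x,t):=\lim_{\lambda\to0^+}\chi(\lambda\sqrt{-\Delta})\,e^{it\Delta}u_0(x),
$$
where $\chi$ is a fixed Schwartz function with $\chi(0)=1$.

Take $\alpha$ with $n+1-(2+\frac2{2n-1})s<\alpha\le n$. Then $s>s_0$, and we fix $s_1\in(s_0,s)$. Let $\mu$ be $\alpha$-dimensional. Write $u_0=\sum_{j\ge0}f_j$ by restricting $\widehat{u}_0$ to the unit ball and to the annuli $\{2^{j-1}\le|\xi|<2^j\}$, and set
$$
m_j:=\sup_{t\in\R,\ \lambda\ge0}\big|\chi(\lambda\sqrt{-\Delta})\,e^{it\Delta}f_j\big| .
$$
The function $m_0$ is bounded. For $j\ge1$ we write $\chi(\lambda|\xi|)=1+\int_0^\lambda|\xi|\chi'(r|\xi|)\,dr$, and note that the integrand is at most $C_\chi2^j(1+2^jr)^{-2}$ in modulus on the $j$th annulus. Minkowski's inequality and Theorem~\ref{maximal} then give
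$$
\|m_j\|_{L^2(d\mu)}\lesssim_{\mu,\chi,\alpha,s_1}2^{js_1}\|f_j\|_2,
$$
which is summable in $j$. Thus $\sum_jm_j(x)<\infty$ for $\mu$-almost every $x$. At such points, dominated convergence shows that $u(x,t)=\sum_je^{it\Delta}f_j(x)$ for all $t$, and that this sum is continuous in $t$.

We also have $s>s_0\ge\frac{n-\alpha}2$, so that $\|\mathcal G_s*\mu\|_2^2\simeq\iint\mathcal G_{2s}(x-y)\,d\mu(x)\,d\mu(y)$ is finite. Convolution with $\mathcal G_s$ is therefore bounded from $L^2$ to $L^1(d\mu)$, and $\sum_jf_j$ converges to $u_0$ in $L^1(d\mu)$. Altogether, the divergence set is contained in the Borel set
$$
\Big\{x\,:\,\sum_jm_j(x)=\infty\Big\}\cup\Big\{x\,:\,\sum_jf_j(x)\ne u_0(x)\Big\},
$$
which is null for every $\alpha$-dimensional measure. The same holds for translates of such measures. By Frostman's lemma \cite[Theorem 2.7]{M}, a Borel set of positive $\alpha$-dimensional Hausdorff measure supports a nonzero measure of this kind. Hence $\alpha_n(s)\le\alpha$, and the theorem follows.\hfill$\Box$

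\section*{Appendix}

These standard facts make the uncertainty principle precise.

\begin{lemmaA}
Let $\kappa\simeq(1+|\cdot|)^{-p}$ on $\R^k$, where $k\le d$ and $k+1\le p\le2d+2$. Let $h\ge0$ be bounded and continuous. Then
\begin{itemize}
\item[(i)] $h*\kappa_r(x)\lesssim(1+|x-y|/r)^p\,h*\kappa_r(y)$ for all $x,y\in\R^k$;
\item[(ii)] $h*\kappa_r*\kappa_s\lesssim h*\kappa_s$ whenever $r\le s$;
\item[(iii)] $h\lesssim_{C_0}h*\kappa_r$ whenever $h$ has spectrum in $B(0,C_0/r)$.
\end{itemize}
\end{lemmaA}

\begin{proof}
Part (i) follows from $1+|y-z|/r\le(1+|x-y|/r)(1+|x-z|/r)$.

For (ii), we check that $\int\kappa_r(y)\kappa_s(x-y)\,dy\lesssim\kappa_s(x)$. In the region where $|y|\le\frac12(s+|x|)$, we have $\kappa_s(x-y)\lesssim\kappa_s(x)$. In the complement, we have $\kappa_r(y)\lesssim r^{p-k}(s+|x|)^{-p}\lesssim\kappa_s(x)$. In each case the other factor has bounded integral.

For (iii), choose a Schwartz function $\chi$ such that convolution with $\chi$ reproduces the bounded functions with spectrum in $B(0,C_0)$. Then $h=h*\chi_r$ and $|\chi|\lesssim_{C_0}\kappa$.
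\end{proof}

\end{document}
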